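# Reading the nonlinearity off a light cone: a short proof of inverse scattering for critical semilinear wave equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sá Barreto, Uhlmann and Wang proved that the scattering operator of a defocusing quintic-type wave equation $\Box u+f(u)=0$ in three space dimensions determines $f$. We give a proof of about one page that uses only the Strichartz estimate and Kirchhoff's formula. The small-data scattering operator determines the integral of $f(v)$ over a light cone, where $v$ is a free spherical wave. The profile of $v$ along the cone can be prescribed, so the values of $f$ can be read off directly. The method also gives a two-sided Lipschitz stability estimate for nonlinearities $F(t,x,u)$ that are merely measurable in $(t,x)$ and need not be odd.

## 1. Introduction

We study real solutions of
$$
(\partial_t^2-\Delta)u+f(u)=0\qquad\text{on }\mathbb R\times\mathbb R^3. \tag{1}
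$$
Set
$$
\mathcal H=\dot H^1(\mathbb R^3)\times L^2(\mathbb R^3),\qquad X=L^5(\mathbb R;L^{10}(\mathbb R^3)),\qquad Y=L^1(\mathbb R;L^2(\mathbb R^3)),
$$
where $\dot H^1\subset L^6$ as usual. A norm without a subscript is the norm of $\mathcal H$. Let $U(t)$ be the unitary group of the free wave equation on $\mathcal H$, and let $P$ be the projection onto the first component. The free wave with data $d\in\mathcal H$ is $v_d(t)=PU(t)d$.

A *solution* of (1) will always satisfy $u\in X$ and $(u,\partial_tu)\in C(\mathbb R;\mathcal H)$. All our nonlinearities obey $|f(u)|\lesssim|u|^5$, so $f(u)\in Y$. In terms of $p(t)=U(-t)(u(t),\partial_tu(t))$, Duhamel's formula reads
$$
p(b)=p(a)-\int_a^bU(-t)\big(0,f(u(t))\big)\,dt. \tag{2}
$$
In particular, the asymptotic states $p(\pm\infty)$ exist. The wave operators and the scattering operator are
$$
\Omega_\pm:p(\pm\infty)\mapsto p(0),\qquad S_f=\Omega_+^{-1}\Omega_-:p(-\infty)\mapsto p(+\infty).
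$$

Sá Barreto, Uhlmann and Wang [SUW] consider smooth $f$ with the following properties.

- **(H1)** $f$ is odd and $C^{-1}|u|^5\le|f(u)|\le C|u|^5$.
- **(H2)** $uf'(u)\sim f(u)$ as $|u|\to0$ and as $|u|\to\infty$.
- **(H3)** $\int_0^uf(s)\,ds$ is convex.
- **(H4)** $|f^{(j)}(u)|\le C_j|u|^{5-j}$ for $0\le j\le5$.
- **(B1)** $f^{(4)}(u)=0$ if and only if $u=0$.

In their setting, each Cauchy datum in $\mathcal H$ has a unique solution and $\Omega_\pm$ are bijections of $\mathcal H$ [ShSt, BG]. We need this large-data theory only to give meaning to their statement.

**Theorem A** ([SUW], Theorem 2.3 of the arXiv version). *If $f_1$ and $f_2$ satisfy (H1)–(H4) and (B1) and have the same scattering operator, then $f_1=f_2$.*

### Previous proofs

Earlier results treated analytic nonlinearities [MS, CG]. The proof in [SUW] expands the scattering operator to fourth order about a nonzero solution. It then uses radiation fields and the microlocal analysis of interactions of three and four conormal waves.

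The simplest previous proof known to us, and the most general result, is due to Hu, Killip and Vişan [HKV]. They adapt a method developed by Killip, Murphy and Vişan [KMV] for the Schrödinger equation. Call $f$ *admissible* if, for some $L$,
$$
f(0)=0,\qquad |f(\lambda)-f(\mu)|\le L(|\lambda|^4+|\mu|^4)|\lambda-\mu|\quad\text{for all }\lambda,\mu\in\mathbb R. \tag{3}
$$
For such $f$, the operator $S_f$ is defined near $0\in\mathcal H$; see Step 1 below. It is shown in [HKV] that this small-data operator determines any odd admissible nonlinearity, even one that depends measurably on $(t,x)$. That proof has five parts:

1. the Born approximation;
2. a rescaling that makes the energy small while keeping the amplitude fixed;
3. the computation of the spacetime distribution function of a particular free wave, which reduces the problem to a convolution equation;
4. a proof that the Fourier transform of the convolution kernel has no zeros;
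5. Wiener's Tauberian theorem.

### What is new

We keep parts 1 and 2 and prove them in full. The use of the Born approximation in such problems goes back to [MS, St], and the rescaling comes from [KMV, HKV].

We replace parts 3–5 by a single evaluation of Kirchhoff's formula, identity (11) below. In [HKV] the source $f(v)$ is integrated against $v$ over all of spacetime. This mixes the values of $f$, which must then be separated by deconvolution. We instead evaluate the Born term at one point. By Huygens' principle, only the values of $v$ on a light cone contribute, and we are free to choose those values. This yields an explicit reconstruction formula, and oddness plays no role.

**Theorem 1.** *Let $f_1,f_2$ be admissible. Suppose that $S_{f_1}d=S_{f_2}d$ for all radial $d\in C_c^\infty\times C_c^\infty$ with $\|d\|$ sufficiently small. Then $f_1=f_2$.*

Section 2 proves Theorem 1. Section 3 checks that it gives Theorem A under each convention used in [SUW]. Section 4, which is not needed for Theorem A, extends the result of [HKV] on the scattering operator to non-odd nonlinearities and adds Lipschitz stability.

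A related idea appears in the work of Sá Barreto and Stefanov [SaSt]. They recover odd nonlinearities that are compactly supported in $x$ by geometric optics, using oscillating waves whose leading amplitude is constant along light rays.

## 2. Proof of Theorem 1

We use two classical facts about the free wave equation. The first is the Strichartz estimate [GV]:
$$
\|v_d\|_X\le C_0\|d\|. \tag{4}
$$
The second is Kirchhoff's formula. With $\sigma$ the uniform probability measure on $\mathbb S^2$,
$$
\big[PU(t)(0,h)\big](x)=t\int_{\mathbb S^2}h(x+t\omega)\,d\sigma(\omega),\qquad t\in\mathbb R,\ h\in L^2.
$$
For $N\in Y$, define $B[N]=-P\int_{\mathbb R}U(-t)(0,N(t))\,dt$. Then $\|B[N]\|_{\dot H^1}\le\|N\|_Y$. Since Kirchhoff's expression is odd in $t$,
$$
B[N](x)=\int_{\mathbb R}t\int_{\mathbb S^2}N(t,x+t\omega)\,d\sigma(\omega)\,dt\qquad\text{for a.e. }x. \tag{5}
$$

Let $f$ be admissible. We show how to compute $f$ from $S_f$.

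### Step 1. The Born approximation

By (3) and Hölder's inequality,
$$
\|f(u)-f(w)\|_Y\le L\big(\|u\|_X^4+\|w\|_X^4\big)\|u-w\|_X. \tag{6}
$$
The solution with $p(-\infty)=d$ is obtained by solving
$$
u(t)=v_d(t)-\int_{-\infty}^tPU(t-s)\big(0,f(u(s))\big)\,ds. \tag{7}
$$
By (4) and Minkowski's inequality, the linear operator applied to $f(u)$ in (7) maps $Y$ to $X$ with norm at most $C_0$. So, by (6), the right side of (7) is a contraction of the ball $\|u\|_X\le2C_0\|d\|$ when $\|d\|$ is small. Its fixed point satisfies
$$
\|u-v_d\|_X\le C_0\|f(u)\|_Y\lesssim\|d\|^5.
$$
Another application of (6) gives $\|f(u)-f(v_d)\|_Y\lesssim\|d\|^9$. Hence, by (2),
$$
S_fd-d=-\int_{\mathbb R}U(-t)\big(0,f(v_d(t))\big)\,dt+O_{\mathcal H}(\|d\|^9). \tag{8}
$$
The first component of the main term is $B[f(v_d)]$.

### Step 2. Rescaling removes the error

Let $v=v_d$, where $d\in\mathcal H$ now has any size. The free wave $v^\varepsilon(t,x)=v(t/\varepsilon,x/\varepsilon)$ has data $d^\varepsilon$ of norm $\varepsilon^{1/2}\|d\|$. Thus (8) applies to $d^\varepsilon$ for small $\varepsilon$, with error $O(\varepsilon^{9/2})$.

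By (5), we have $B[f(v^\varepsilon)](\varepsilon x)=\varepsilon^2B[f(v)](x)$. The map $h\mapsto\varepsilon^{-2}h(\varepsilon\,\cdot)$ multiplies the $\dot H^1$ norm by $\varepsilon^{-5/2}$. Applying it to the first component of (8) gives
$$
\varepsilon^{-2}\big[P(S_fd^\varepsilon-d^\varepsilon)\big](\varepsilon\,\cdot)=B[f(v)]+O_{\dot H^1}(\varepsilon^2). \tag{9}
$$
Letting $\varepsilon\to0$, we see that $S_f$ determines $B[f(v)]$ almost everywhere.

### Step 3. Prescribing the wave on a light cone

Given $\phi\in C_c^\infty(\mathbb R)$, put $A(s)=s\,\phi(s/2)$ and
$$
v(t,x)=\int_{\mathbb S^2}A'(t+x\cdot\omega)\,d\sigma(\omega)=\frac{A(t+|x|)-A(t-|x|)}{2|x|}. \tag{10}
$$
The first expression is a superposition of plane waves, so $v$ is a smooth bounded free wave. The second shows that $v$ is radial, is $O(1/|x|)$, and vanishes unless $\big||t|-|x|\big|\le R$, where $\operatorname{supp}A\subset[-R,R]$. So the data of $v$ are radial, smooth and compactly supported, and $|v(t,x)|\lesssim(1+|t|)^{-1}$. On the light cone,
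$$
v(t,t\omega)=\frac{A(2t)-A(0)}{2t}=\phi(t)\qquad(t\ne0,\ \omega\in\mathbb S^2).
$$

For $N=f(v)$, the integrand in (5) is continuous and is $O((1+|t|)^{-4})$, uniformly in $x$ and $\omega$. By dominated convergence, (5) defines a continuous function of $x$. By Step 2, $S_f$ therefore determines its value at $x=0$, which is
$$
\boxed{\,B[f(v)](0)=\int_{\mathbb R}t\,f(\phi(t))\,dt.\,} \tag{11}
$$

Finally, fix $\lambda\in\mathbb R$. Choose $\phi_n\in C_c^\infty((-1,2))$ with $|\phi_n|\le|\lambda|$ and $\phi_n\to\lambda\mathbf 1_{[0,1]}$ pointwise. Let $v_n$ be the corresponding waves (10). Since $f$ is continuous and $f(0)=0$, the integrals (11) tend to $f(\lambda)\int_0^1t\,dt$. That is,
$$
f(\lambda)=2\lim_{n\to\infty}B[f(v_n)](0). \tag{12}
$$
Formulas (9) and (12) compute $f(\lambda)$ from the values of $S_f$ on arbitrarily small radial data in $C_c^\infty\times C_c^\infty$. This proves Theorem 1. ∎

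## 3. Proof of Theorem A

The cases $j=0,1$ of (H4) imply (3), by the mean value theorem. The fixed point in Step 1 is a solution in the sense of Section 1, which is the class used in [SUW]. So the operator in (8) is the restriction of the global scattering operator to small data. Theorem A now follows from Theorem 1. ∎

Two other forms of the scattering operator appear in [SUW], and both are covered.

**The radiation-field form.** The Friedlander scattering operator is $\mathcal R_+S_f\mathcal R_-^{-1}$, where the free radiation-field maps $\mathcal R_\pm:\mathcal H\to L^2(\mathbb R\times\mathbb S^2)$ are linear isomorphisms that do not depend on $f$ [BS]. Knowing this operator is the same as knowing $S_f$.

**The opposite ordering.** The displayed definition in the arXiv version of [SUW] is $\mathcal M_f=\Omega_+\Omega_-^{-1}$. We check that this operator also determines $f$.

Step 1 is unchanged if the lower limit in (7) is any $a\in[-\infty,\infty]$. So for small $d$, the solution with $p(a)=d$ satisfies
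$$
p(b)=d-\int_a^bU(-t)\big(0,f(v_d(t))\big)\,dt+O_{\mathcal H}(\|d\|^9),\qquad b\in[-\infty,\infty].
$$
Let $e=\Omega_-^{-1}d$. The case $(a,b)=(0,-\infty)$ gives $\|e-d\|\lesssim\|d\|^5$. By (4) and (6), it follows that $\|f(v_e)-f(v_d)\|_Y\lesssim\|d\|^9$. The cases $(a,b)=(\pm\infty,0)$, applied to the datum $e$, then give
$$
\mathcal M_fd-d=\Omega_+e-\Omega_-e=\int_{\mathbb R}U(-t)\big(0,f(v_d(t))\big)\,dt+O_{\mathcal H}(\|d\|^9).
$$
This is (8) with the opposite sign, so Steps 2 and 3 recover $f$ from $\mathcal M_f$.

## 4. Variable coefficients and Lipschitz stability

Write $z=(t,x)$. Call a measurable function $F(z,\lambda)$ admissible if each $F(z,\cdot)$ satisfies (3), with $L$ independent of $z$. Step 1 applies word for word to the equation $(\partial_t^2-\Delta)u+F(z,u)=0$ and defines $S_F$ near $0$. For $g:\mathbb R\to\mathbb R$, put
$$
\|g\|_*=\sup_{\lambda\ne0}|g(\lambda)|/|\lambda|^5.
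$$

**Theorem 2.** *There is an absolute constant $C$ with the following property. Let $F_1,F_2$ be admissible, and set*
$$
G=F_1-F_2,\qquad D=\limsup_{\|d\|\to0}\frac{\|S_{F_1}d-S_{F_2}d\|}{\|d\|^5}.
$$
*Then*
$$
C^{-1}D\le\operatorname*{ess\,sup}_z\|G(z,\cdot)\|_*\le CD.
$$
*More precisely, $\|G(z_0,\cdot)\|_*\le CD$ whenever $z_0$ is a Lebesgue point of $G(\cdot,q)$ for every rational $q$.*

The case $D=0$ contains the statement about scattering operators in [HKV, Theorem 1.5], without its oddness assumption. The use of these Lebesgue points is taken from [HKV]. For stability estimates for power nonlinearities in other models, see [CM, CMS].

*Proof.* The first inequality follows from (8), (4) and the bound
$$
\|G(\cdot,v_d)\|_Y\le\operatorname*{ess\,sup}_z\|G(z,\cdot)\|_*\,\|v_d\|_X^5.
$$
Almost every $z_0$ has the stated Lebesgue property, so it remains to prove the last assertion. Translating $F_1$ and $F_2$ in spacetime conjugates both scattering operators by the same unitary map of $\mathcal H$, and so leaves $D$ unchanged. We may therefore assume $z_0=0$. Put $g=G(0,\cdot)$, which is admissible.

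*Freezing the coefficients.* Let $v=v_d$ with $d\in\mathcal H$, and set $N_\varepsilon(z)=G(\varepsilon z,v(z))$. Subtract the expansions (8) for $F_1$ and $F_2$ at $d^\varepsilon$, and rescale as in Step 2. This gives
$$
\limsup_{\varepsilon\to0}\|B[N_\varepsilon]\|_{\dot H^1}\le\limsup_{\varepsilon\to0}\varepsilon^{-5/2}\|S_{F_1}d^\varepsilon-S_{F_2}d^\varepsilon\|\le D\|d\|^5.
$$
For each rational $q$, the Lebesgue property says that $G(\varepsilon\,\cdot,q)\to g(q)$ in $L^1_{\rm loc}(\mathbb R^4)$. A diagonal argument gives a sequence $\varepsilon_n\to0$ such that, for almost every $z$, we have $G(\varepsilon_nz,q)\to g(q)$ for all rational $q$. By (3), the same then holds for all real $q$.

Thus $N_{\varepsilon_n}\to g(v)$ almost everywhere. Since $|N_\varepsilon|\lesssim|v|^5\in Y$, the convergence also holds in $Y$. Therefore
$$
\|B[g(v_d)]\|_{\dot H^1}\le D\|d\|^5\qquad\text{for all }d\in\mathcal H. \tag{13}
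$$

*One wave suffices.* Fix $\phi\in C_c^\infty((-\tfrac1{10},\tfrac{11}{10}))$ with $0\le\phi\le1$ and $\phi=1$ on a neighbourhood of $[0,1]$. Let $v$ be the wave (10). We claim that there is $\rho>0$ such that, for $|x|\le\rho$,

- (i) $v(t,x+t\omega)=1$ for all $t\in[0,1]$ and $\omega\in\mathbb S^2$;
- (ii) $\displaystyle\int_{\mathbb R\setminus[0,1]}|t|\int_{\mathbb S^2}|v(t,x+t\omega)|^5\,d\sigma(\omega)\,dt\le\tfrac14$.

For (i), note that $A(s)=s$ on a neighbourhood of $[0,2]$, and that both numbers $t\pm|x+t\omega|$ lie in $[-\rho,2+\rho]$. For (ii), the integral is continuous in $x$, as in Step 3. At $x=0$ it equals $\int_{\mathbb R\setminus[0,1]}|t|\phi(t)^5\,dt\le\frac{11}{100}$. This proves the claim.

By (5), (i) and (ii), for every $\lambda\in\mathbb R$ and $|x|\le\rho$,
$$
\big|B[g(\lambda v)](x)-\tfrac12g(\lambda)\big|\le\tfrac14\|g\|_*|\lambda|^5.
$$
Average over the ball $|x|\le\rho$, use $\dot H^1\subset L^6$, and apply (13) to the free wave $\lambda v$. We obtain
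$$
\tfrac12|g(\lambda)|\le\tfrac14\|g\|_*|\lambda|^5+C_1D|\lambda|^5,
$$
where $C_1$ depends only on the fixed function $\phi$. Divide by $|\lambda|^5$ and take the supremum over $\lambda\neq0$. Since $\|g\|_*<\infty$ by (3), this gives $\|g\|_*\le4C_1D$. ∎
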